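\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On generation by $\mathbb{P}$-twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\PP$-twists account for all the derived symmetries of the Mukai flop of a projective space $Z \simeq \PP^n$, for every $n \geq 2$. The twists about the sheaves $\OO_Z(k)$ generate a free group. Up to shift, it carries these sheaves to every $\PP^n$-object supported on $Z$, and together with line bundles it generates all autoequivalences which are trivial away from $Z$.
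\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $2n$ with bounded derived category $D(X)$. An object $E \in D(X)$ is a \emph{$\PP^n$-object} if $\Ext^*(E,E) \simeq \CC[t]/t^{n+1}$ with $\deg t = 2$ and $E \otimes \omega_X \simeq E$. Huybrechts and Thomas \cite{HT} attached to it an autoequivalence $P_E$, the \emph{$\PP$-twist}, whose kernel is a convolution of
\begin{equation}\label{eqn-twist}
E^\vee \boxtimes E[-2] \xrightarrow{\;t^\vee \otimes 1 - 1 \otimes t\;} E^\vee \boxtimes E \xrightarrow{\;\mathrm{tr}\;} \OO_\Delta .
\end{equation}
Addington \cite{Add} and Cautis \cite{Cau} extended this from objects to functors. Anno and Logvinenko \cite{AL} showed that, even in that generality, the choice of the convolution is immaterial.

The basic example is the centre of a Mukai flop. We call $Z \subset X$ a \emph{Mukai centre} if $Z \simeq \PP^n$ and its normal bundle is $\Omega^1_Z$. Each $L_k = \OO_Z(k)$ is then a $\PP^n$-object. Write $P_k$ for its twist and $F_Z$ for the group generated by all the $P_k$. Kawamata \cite{Kaw} and Namikawa \cite{Nam} proved that the flop of $Z$ induces derived equivalences, and the $P_k$ measure the differences between them \cite{Cau, ADM, Har}. These results produce symmetries. The question we address is whether there are any others.

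For $n = 1$ a Mukai centre is a $(-2)$-curve, and there are others: $P_k$ is the square of a spherical twist. Ishii and Uehara \cite{IU} proved that these spherical twists are all that is needed. Classifications of this kind are known for threefold flops \cite{HW}, for $2$-Calabi--Yau categories of Dynkin quivers \cite{BDL} and for K3 surfaces of Picard rank one \cite{BB}. They proceed by simplifying a given object one twist at a time, as we do too. For $n \geq 2$ a new difficulty appears. The natural heart of the category of objects supported on $Z$ has $n+1$ simple objects, and only two of them are $\PP^n$-objects. The other $n-1$ have large self-extensions, and the usual arguments do not prevent an object from being built mostly out of those.

Mutations and t-structures in this setting were studied by Hara \cite{Har} and, for $n=2$, by Xiong \cite{Xio}. Hochenegger and Krug \cite{HK} showed, under some hypotheses, that two non-orthogonal $\PP$-twists generate a free group. We know of no earlier classification of $\PP^n$-objects or of autoequivalences for a Mukai flop with $n \geq 2$. We give both. From now on $n \geq 2$.

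\begin{theorem*}[see Theorem \ref{thm-objects} and Proposition \ref{prps-free}]
Let $Z \subset X$ be a Mukai centre. The group $F_Z$ is free on the twists $P_k$, $k \in \ZZ$. Every $\PP^n$-object set-theoretically supported on $Z$ is a shift of $w(L_k)$ for some $w \in F_Z$ and $k \in \ZZ$.
\end{theorem*}

\begin{theorem*}[see Theorem \ref{thm-auto}]
Let $Z_1, \dots, Z_r \subset X$ be disjoint Mukai centres. The group of autoequivalences $\Phi$ of $D(X)$ with $\Phi(\OO_x) \simeq \OO_x$ for all $x \notin \bigcup Z_i$ is
$$ (F_{Z_1} \times \dots \times F_{Z_r}) \rtimes \Pic X. $$
\end{theorem*}

Thus any equivalence between the two sides of a projective Mukai flop which induces the flop on points outside the centre is the Kawamata--Namikawa functor, up to $\PP$-twists and a line bundle. By \cite{WW} the exceptional locus of any small contraction of a smooth projective symplectic fourfold is a disjoint union of Mukai centres, so the theorem applies to all of these.

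When the centres are exactly what the canonical or anticanonical morphism contracts, we obtain the whole of $\Aut D(X)$, up to automorphisms of the contracted variety.

\begin{theorem*}[see Theorem \ref{thm-canonical}]
Let $f \colon X \to Y$ be a birational morphism onto a normal projective variety whose exceptional locus is a disjoint union of Mukai centres $Z_1, \dots, Z_r$. Assume that $K_X$ or $-K_X$ is the pullback of an ample divisor. Then there is an exact sequence
$$ 1 \to \ZZ \times \bigl((F_{Z_1} \times \dots \times F_{Z_r}) \rtimes \Pic X\bigr) \to \Aut D(X) \to \Aut Y. $$
\end{theorem*}

An example is the compactification $\PP(\OO \oplus \Omega^1)$ of $T^*\PP^n$. Its double covers branched along general divisors of high degree pulled back from $Y$ give examples of general type. We do not treat flops of $\PP^n$-bundles over a positive-dimensional base, nor do we compute the full autoequivalence group of a hyperk\"ahler manifold.

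The proof uses a symmetry which $X$ itself need not have. The formal neighbourhood of $Z$ carries an action of $SL_{n+1}$, and $\PP^n$-objects are equivariant because they are rigid. We measure an object by the highest weights of its multiplicity spaces with respect to a root subgroup $SL_2$. The Koszul dual of the noncommutative resolution is a quotient of a Clifford algebra, in which the raising operator is inner up to a central factor. This gives every equivariant object canonical self-extensions of arbitrarily prescribed positive even weight. On a $\PP^n$-object they must vanish. Their vanishing forces the highest weight to sit at one of the two good simple objects, and shows that a flop reduces it or its multiplicity.

In \S\ref{section-prelim} we reduce to $T^*\PP^n$ and describe its derived category by twisted complexes. In \S\ref{section-objects} we classify the $\PP^n$-objects. In \S\ref{section-auto} we deduce the results on autoequivalences.

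\section{Preliminaries}\label{section-prelim}

\subsection{Reduction to the local model}

We use the following properties of $\PP$-twists \cite{HT, Add}. We have $P_E(E) \simeq E[-2n]$, and $P_E(G) \simeq G$ if $\Ext^*(E,G) = 0$. For an equivalence $\Phi$ we have $\Phi P_E \Phi^{-1} \simeq P_{\Phi E}$. By \eqref{eqn-twist}, $P_E$ acts trivially on the Grothendieck group of any triangulated subcategory containing $E$. Finally, all convolutions of \eqref{eqn-twist} are isomorphic, in any enhanced category \cite{HT, AL}. So the restriction of $P_E$ to a full triangulated subcategory containing $E$ depends only on that enhanced subcategory.

Let $X_0 = T^*\PP^n$ and write $Z$ also for its zero section. Let $\DD \subset D(X_0)$ consist of the objects supported on $Z$.

\begin{lemma}\label{lemma-local}
For any Mukai centre $Z \subset X$ the category $D_Z(X)$ of objects supported on $Z$ is equivalent to $\DD$, compatibly with sheaves on $Z$ and with the twists $P_k$.
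\end{lemma}
\begin{proof}
Let $N$ be the normal bundle. By \cite{Gra} the formal neighbourhood of $Z$ is that of the zero section of $N$ provided that $H^1(T_Z \otimes \Sym^k N^\vee) = 0$ for $k \geq 1$ and $H^1(N \otimes \Sym^k N^\vee) = 0$ for $k \geq 2$. Here $N^\vee = T_Z$, and $\Sym^k T_Z$ is the cokernel of an injection from a sum of copies of $\OO(k-1)$ to a sum of copies of $\OO(k)$. Both vanishings follow from Bott's formula. Now $D_Z(X)$ is the bounded derived category of coherent sheaves supported on $Z$, which depends only on the formal neighbourhood \cite{Orl}.
\end{proof}

The Koszul resolution of the zero section gives
\begin{equation}\label{eqn-ext}
\Ext^i(L_j, L_k) = \bigoplus_{p+q=i} H^q(\PP^n, \Omega^p(k-j)).
\end{equation}
Hence $\Ext^*(L_k, L_{k+1})$ has dimension $n+1$ and lies in degree $0$, while $\Ext^*(L_{k+1}, L_k)$ lies in degree $2n$. The space $\Ext^*(L_k, L_{k+2})$ lies in degrees $0$ and $1$ and is non-zero in degree $0$.

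\subsection{The flop}\label{section-flop}

Let $R = \CC[x_0, \dots, x_n, y_0, \dots, y_n]/(\sum x_i y_i)$, graded by $\deg x_i = 1$ and $\deg y_i = -1$. Then $X_0$ is the quotient of $\operatorname{Spec} R \setminus \{x = 0\}$ by $\mathbb{G}_m$. The bundle $\OO(1) \oplus \dots \oplus \OO(n+1)$ is tilting, and its endomorphism algebra is $\Lambda = \bigoplus_{0 \leq p,q \leq n} R_{q-p}$, see \cite{Har}. For $p \in \ZZ$ put
$$ N_p(E) = R\Gamma(X_0, E(p-n-1)). $$
Then $E \mapsto (N_0(E), \dots, N_n(E))$ identifies $D(X_0)$ with the derived category of $\Lambda$-modules. The $x_i$ raise the vertex $p$ by one and the $y_i$ lower it by one. The simple modules at the two \emph{end} vertices are
$$ S_0 = L_0[n], \qquad S_n = L_1. $$
We call the vertices $0 < p < n$ \emph{inner}.

Let $\sigma$ be the autoequivalence given by the involution $x_i \leftrightarrow y_i$, $p \leftrightarrow n-p$ of $\Lambda$. Put $A = (-) \otimes \OO(1)$ and $H = \sigma A$. Then $H(S_0) \simeq S_0[n]$. Identify the flop of $X_0$ with $X_0$ by exchanging $x$ and $y$. Up to one and the same line bundle, $H$ and $H^{-1} = A^{-1}\sigma$ are then two consecutive Kawamata--Namikawa functors. The flop--flop formula \cite{Cau, ADM}, in the form given in \cite{Har}, reads
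\begin{equation}\label{eqn-flop-flop}
H^2 \simeq P_0^{-1}.
\end{equation}

Let $\Gamma$ be the group generated by $A$, $\sigma$ and $[1]$. Since $A P_k A^{-1} \simeq P_{k+1}$, the functors $wA^j[s]$ with $w \in F_Z$ form a subgroup $\Gamma^+$. By \eqref{eqn-flop-flop} we have $\sigma A \sigma \simeq P_0^{-1}A^{-1}$ and $\sigma P_0 \sigma \simeq P_1$. Therefore
\begin{equation}\label{eqn-cosets}
\Gamma = \Gamma^+ \cup \Gamma^+\sigma .
\end{equation}

\subsection{Twisted complexes}\label{section-twisted}

Grade $\Lambda$ by total polynomial degree. It is Koszul, by an argument of Kaledin \cite[\S5.5]{BM}. Indeed, a class in $\Ext^i$ between simple modules has internal degree $j \geq i$. The volume form has degree $2n$, so Serre duality gives $2n - j \geq 2n - i$, and thus $j = i$.

We describe the quadratic dual $B$. Let $V$ have basis $\xi_0, \dots, \xi_n$ dual to the $x_i$, and let $V^*$ have basis $\eta_0, \dots, \eta_n$ dual to the $y_i$. Let $\Cl$ be the Clifford algebra over $\CC[t]$ in which the $\xi_i$ anticommute, the $\eta_i$ anticommute, and
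$$ \xi_i\eta_j + \eta_j\xi_i = \delta_{ij}t. $$
Regard it as an algebra of paths on the vertices $p \in \ZZ$, where $\xi_i$ goes from $p$ to $p+1$ and $\eta_i$ goes from $p$ to $p-1$. The quadratic relations of $\Lambda$ are commutativity and $\sum x_iy_i = 0$. Dualising them shows that $B$ is the quotient of this algebra by all paths through vertices outside $[0,n]$.

We grade $B$ by \emph{length}, so $t$ has length $2$. Write $e_p$ for the idempotents and $B_{qp} = e_qBe_p$. The module $Be_0$ is the quotient of the Fock module $\bigwedge V \otimes \CC[t]$, on which $\eta_i$ acts as $t$ times contraction, by the submodule generated by $\bigwedge^{n+1}V$. Hence
\begin{equation}\label{eqn-B}
B_{p0} = \textstyle\bigwedge^p V \otimes \CC[t]/t^{n+1-p}.
\end{equation}
The symmetries of $B$ give the same description of $B_{0p}$, $B_{n-p,n}$ and $B_{n,n-p}$, with $V^*$ in place of $V$ in the first two. Loops of length $2$ at an inner vertex satisfy only the Clifford relations.

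A \emph{twisted complex} $C = (M, d)$ consists of finite-dimensional graded vector spaces $M_0, \dots, M_n$ and an element $d$ of total degree $1$ in
$$ \EE = \bigoplus_{p,q} \Hom(M_p, M_q) \otimes B_{qp} $$
with $d^2 = 0$. Its endomorphism complex is $\EE$ with the differential $D = [d,-]$. It is \emph{minimal} if $d$ has no component of length $0$.

To a bounded complex $N$ of finite-dimensional $\Lambda$-modules we attach the twisted complex $(N, d_N + \sum x_i \otimes \xi_i + \sum y_i \otimes \eta_i)$. By Koszul duality \cite{BGS} this identifies $\DD$ with the full subcategory of the homotopy category of twisted complexes generated by the one-term complexes. In particular $H^*(\EE) = \Ext^*(E,E)$. Every $E \in \DD$ has a minimal model, and in it $M_p = H^*N_p(E)$. All of this also holds equivariantly for subgroups of $SL(V)$.

Any $B$-module $J$ gives a functor $C \mapsto \bigoplus M_p \otimes e_pJ$ to complexes of vector spaces. For $J = Be_0$ it computes $\Ext^*(S_0, -)$. The quotient $Be_0/t$ and the submodule of $Be_0$ killed by $t$ give
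$$ K(C) = \bigoplus_{p=0}^n M_p \otimes \textstyle\bigwedge^pV, \qquad\quad K'(C) = \displaystyle\bigoplus_{p=0}^n M_p \otimes t^{n-p}\textstyle\bigwedge^pV. $$
Only the $\xi_i$ act in $K$, and only the $\eta_i$ act in $K'$. Let $\bar K(C)$ be the subcomplex of $K(C)$ formed by the terms $p \geq 1$. Let $\bar K'(C)$ be the quotient of $K'(C)$ by the term $p = 0$.

\begin{lemma}\label{lemma-koszul}
Let $C$ and $C'$ be twisted complexes representing $E$ and $HE$. Up to shifts:
\begin{enumerate}
\item $N_p(H^{\pm 1}E) \simeq N_{n+1-p}(E)$ for $1 \leq p \leq n$, while $N_0(HE) \simeq K(C)$ and $N_0(H^{-1}E) \simeq K'(C)$.
\item $\bar K(C) \simeq \bar K'(C')$, and this matches the subcomplex $p = n$ of the former with the subcomplex $p = 1$ of the latter. The connecting maps of $K(C)$ and of $K'(C')$ form an exact sequence
$$ H^*N_0(E) \to H^*\bar K(C) \simeq H^*\bar K'(C') \to H^*N_0(HE). $$
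\end{enumerate}
\end{lemma}
\begin{proof}
We have $N_p(HE) = N_{n+1-p}(E)$ for $0 \leq p \leq n$, and the $y_i$ act on $HE$ as the $x_i$ act on $E$. The sections $x_i$ have no common zero on $X_0$, so the Koszul complex
$$ N_0(E) \to N_1(E) \otimes V \to \dots \to N_{n+1}(E) \otimes \textstyle\bigwedge^{n+1}V $$
is acyclic. Omitting its last term gives $K(C)$, omitting its first term gives $K'(C')$, and omitting both gives $\bar K(C)$ and $\bar K'(C')$. This proves (2) and the claims about $HE$. Those about $H^{-1}E$ follow by replacing $E$ with $H^{-1}E$.
\end{proof}

\subsection{Equivariance}

The equivariance of rigid objects is a well-known principle, cf.\ \cite{Pol}. We need it in the following form.

\begin{lemma}\label{lemma-equivariant}
Every $\PP^n$-object in $\DD$ has a minimal model $(M,d)$ in which the $M_p$ are graded representations of $SL(V)$ and $d$ is invariant.
\end{lemma}
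\begin{proof}
Start with any minimal model. The group $G$ of units of degree $0$ in $\EE$ acts by conjugation on the variety of solutions of $d^2 = 0$. Since $\Ext^1(E,E) = 0$, the orbit of $d$ is open. The group $SL(V)$ acts through $B$ and permutes the finitely many open orbits. Being connected, it preserves each of them. So the stabiliser of $d$ in $G \rtimes SL(V)$ surjects onto $SL(V)$.

This surjection splits, as $SL(V)$ is semisimple and simply connected. The product of $SL(V)$ with the group of units of length $0$ is a Levi subgroup of $G \rtimes SL(V)$. After conjugating $d$ by an element of the unipotent radical, the image of the splitting lies in this Levi subgroup. This gives the required action on $M$.
\end{proof}

Let $SL_2 \subset SL(V)$ be the subgroup acting on the span of $\xi_0$ and $\xi_n$. All \emph{weights} below are weights of this $SL_2$. Put
$$ \xi_+ = \xi_0, \quad \xi_- = \xi_n, \quad \eta_+ = \eta_n, \quad \eta_- = \eta_0, \qquad \xi' = \xi_1\cdots\xi_{n-1}, \quad \eta' = \eta_1\cdots\eta_{n-1}. $$
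Then $\xi_\pm$ and $\eta_\pm$ have weight $\pm 1$, and the other generators have weight $0$. The elements $\xi_+$ and $\eta_+$ anticommute. Put $\theta = \xi_+\eta_+$. From \eqref{eqn-B} and its analogues we get:
\begin{equation}\label{eqn-weights}
\text{the weights of } B_{qp} \text{ are at most }
\begin{cases}
0 & \text{if } p = q \text{ is an end vertex},\\
1 & \text{if } p \text{ or } q \text{ is an end vertex},\\
2 & \text{always.}
\end{cases}
\end{equation}
Moreover $\theta e_p \neq 0$ exactly when $p$ is inner.

The functor $A$ is equivariant. The functor $\sigma$ is equivariant up to the automorphism $g \mapsto (g^T)^{-1}$ of $SL(V)$, which is inner on $SL_2$. So $\Gamma$ acts on equivariant objects, and Lemma \ref{lemma-koszul} holds $SL_2$-equivariantly.

\section{Classification of $\PP$-objects}\label{section-objects}

Throughout this section $E \in \DD$ is an equivariant $\PP^n$-object and $C = (M,d)$ is its equivariant minimal model. Each $\Ext^i(E,E)$ has dimension at most one, so $SL_2$ acts on it trivially. We use two facts constantly:
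\begin{itemize}
\item every cycle in $\EE$ of non-zero weight is the boundary of an element of the same weight;
\item $D$ strictly increases length.
\end{itemize}

\subsection{The canonical cycles}

Let $\varepsilon \in \EE$ be the action on $M$ of the raising operator of $\mathfrak{sl}_2$.

\begin{lemma}\label{lemma-cycle}
For every $m \geq 1$ the element
$$ z_m = \varepsilon^m \otimes t + m\,\varepsilon^{m-1} \otimes \theta \in \EE $$
is a cycle of weight $2m$. Hence it is a boundary.
\end{lemma}
\begin{proof}
In $\Cl$ we have $[\theta, \xi_-] = t\xi_+$ and $[\theta, \eta_-] = -t\eta_+$, and $\theta$ commutes with the other generators. Thus $[\theta, -]$ is $t$ times the raising operator of $\Cl$. It follows that $c = \varepsilon \otimes t + 1 \otimes \theta$ commutes with every invariant element of $\End(M) \otimes \Cl$.

Since $\theta^2 = 0$, we have $c^m = t^{m-1}z_m$. As $t$ is central and not a zero divisor in $\Cl$, the element $z_m$ also commutes with every invariant element. Apply this to an invariant lift of $d$ from $B$ to $\Cl$.
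\end{proof}

Let $h_p$ be the highest weight of $M_p$, with $h_p = -\infty$ if $M_p = 0$. Put $\lambda = \max(h_0, h_n)$.

\begin{lemma}\label{lemma-level}
\leavevmode
\begin{enumerate}
\item We have $h_p = \lambda$ for exactly one end vertex, and $h_p < \lambda$ for all the other vertices.
\item If $h_0 = \lambda \geq 1$, then $h_p < \lambda - 1$ for $1 < p < n$.
\item If $\lambda = 0$, then $E$ is a shift of $S_0$ or of $S_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu \geq 0$ be the largest of $h_0$, $h_n$ and the numbers $h_p + 1$ for inner $p$. Suppose that $h_0 = h_n = \mu$. By \eqref{eqn-weights} the weight $2\mu+1$ part of $\EE$ is non-zero and involves only $B_{n0}$ and $B_{0n}$. These are concentrated in length $n$, so $D$ vanishes on this part. This is impossible.

Suppose that $h_p = \mu - 1$ for an inner vertex $p$. Then $\mu \geq 1$, and the coefficient $\mu\varepsilon^{\mu-1}$ of $\theta e_p$ in $z_\mu$ is non-zero. Write $z_\mu = Du$ with $u$ of weight $2\mu$. Since $\theta$ has length $2$, some non-zero component of $u$ has length at most $1$ and starts or ends at $p$. A component of length at most $1$ between inner vertices has weight at most $2\mu - 1$. So this component joins $p$ to an adjacent end vertex $q$, and its weight forces $h_q = \mu$. This proves that $\mu = \lambda$, and proves (1) and (2).

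If $\lambda = 0$, then only one $M_p$ is non-zero, and $d$ has entries in $t\,\CC[t]$. So $d$ lowers the degree in $M_p$. A non-zero linear map from the top degree part of $M_p$ to its bottom degree part is then a cycle. It has length $0$, so it is not a boundary. Since $\Ext^{<0}(E,E) = 0$ and $\Hom(E,E) = \CC$, we get $\dim M_p = 1$.
\end{proof}

\subsection{The leading terms}\label{section-leading}

Assume now that $h_0 = \lambda \geq 1$. Let $U \neq 0$ be the weight $\lambda$ subspace of $M_0$. Let $Q$ and $W$ be the weight $\lambda - 1$ subspaces of $M_1$ and $M_n$. Among the components of $d$ between these spaces we name the coefficients of six monomials:
$$
\begin{array}{lll}
a \colon U \to Q \ \text{ of } \xi_+, \quad &
\alpha \colon U \to W \ \text{ of } \xi_+\xi', \quad &
\gamma \colon Q \to W \ \text{ of } \xi', \\[2pt]
b \colon Q \to U \ \text{ of } \eta_-, &
\beta \colon W \to U \ \text{ of } \eta_-\eta', &
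\gamma' \colon W \to Q \ \text{ of } \eta'.
\end{array}
$$
By Lemma \ref{lemma-level} the complexes $K(C)$ and $K'(C)$ have weights at most $\lambda$. Their weight $\lambda$ parts are
\begin{equation}\label{eqn-top}
U \oplus (Q \otimes \xi_+) \oplus (W \otimes \xi_+\xi')
\quad\text{and}\quad
(U \otimes t^n) \oplus (Q \otimes t^{n-1}\xi_+) \oplus (W \otimes \xi_+\xi').
\end{equation}
Up to signs, the differential of the first is given by $a, \alpha, \gamma$ and that of the second by $b, \beta, \gamma'$. In particular
\begin{equation}\label{eqn-square}
\gamma a = 0, \qquad b\gamma' = 0.
\end{equation}

The Weyl element of $SL_2$ identifies $U$, $Q$ and $W$ with the subspaces of opposite weight. As $d$ is invariant, the corresponding coefficients of $d$ between those subspaces are the same six maps up to sign. The subscripts $+$ and $-$ in the monomials are exchanged.

Let $u \in \EE$ be homogeneous of weight $2\lambda$. By Lemma \ref{lemma-level} and \eqref{eqn-weights}, $u$ maps these lowest weight subspaces to the highest ones. With the above identification its only possible components are
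$$ U \to U, \quad U \to Q, \quad Q \to U, \quad Q \to Q, \quad U \to W, \quad W \to U, $$
and their shortest monomials are respectively $1$, $\xi_+$, $\eta_+$, $\theta$, $\xi_+\xi'$ and $\eta_+\eta'$. Let $\psi \colon U \to U$, $\chi \colon U \to Q$ and $\chi' \colon Q \to U$ be the coefficients in $u$ of the first three. Comparing lengths, we find the coefficients in $Du$ of the last five:
\begin{equation}\label{eqn-Du}
\begin{array}{c|c|c|c|c}
\xi_+ & \eta_+ & \theta & \xi_+\xi' & \eta_+\eta' \\ \hline
\pm a\psi & \pm\psi b & \pm a\chi' \pm \chi b & \pm\alpha\psi \pm \gamma\chi & \pm\psi\beta \pm \chi'\gamma'
\end{array}
\end{equation}
For the last two columns note that every monomial of weight $0$ in $\bigwedge^{n-1}V$ other than $\xi'$ contains $\xi_+$ and so kills it, and likewise for $\eta'$. The signs will play no role.

\begin{lemma}\label{lemma-exact}
We have $\Ker b \subseteq \Img a$, $\gamma = 0$, $\gamma' = 0$ and $Q \oplus W \neq 0$.
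\end{lemma}
\begin{proof}
Write $z_\lambda = Du$. The only components of $z_\lambda$ are $U \to U$ and $Q \to Q$. Under our identification the coefficient of $\theta$ is a non-zero scalar $c$. So \eqref{eqn-Du} gives
$$ c \cdot \mathrm{id}_Q = \pm a\chi' \pm \chi b, \quad a\psi = 0, \quad \psi b = 0, \quad \gamma\chi = \pm\alpha\psi, \quad \chi'\gamma' = \pm\psi\beta. $$
The first equation shows that $\Ker b \subseteq \Img a$. Composing it with $\gamma$ and with $\gamma'$ and using \eqref{eqn-square}, we get
$$ c\gamma = \pm\gamma\chi b = \pm\alpha\psi b = 0, \qquad c\gamma' = \pm a\chi'\gamma' = \pm a\psi\beta = 0. $$

Suppose that $Q = W = 0$. Then the weight $2\lambda$ part of $\EE$ lies in $\End(M_0) \otimes B_{00}$. The component of $d$ there is a sum of $SL_2$-linear maps times powers of $t$, so it commutes with $\varepsilon$. Thus $\varepsilon^\lambda \otimes e_0$ is a non-zero cycle of weight $2\lambda$ and length $0$, which is impossible.
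\end{proof}

The two complexes \eqref{eqn-top} are therefore just
\begin{equation}\label{eqn-two-term}
U \xrightarrow{\;(a,\alpha)\;} Q \oplus W \qquad\text{and}\qquad Q \oplus W \xrightarrow{\;(b,\beta)\;} U.
\end{equation}

\begin{lemma}\label{lemma-dichotomy}
Suppose that $\Ker(b,\beta)$ is not contained in $Q$. Then $b = 0$, $\beta = 0$ and $(a,\alpha)$ is surjective.
\end{lemma}
\begin{proof}
By assumption $K'(C) \subset \bigoplus M_p \otimes B_{p0}$ contains a homogeneous cycle
$$ v = w \otimes \xi_+\xi' + q \otimes t^{n-1}\xi_+ $$
with $q \in Q$ and $0 \neq w \in W$. Let $\varphi$ be a homogeneous linear form on the weight $-\lambda$ subspace of $M_0$, which we identify with $U$. Then $v\varphi \in \EE$ has weight $2\lambda$.

We claim that $v\varphi$ is a cycle. Since $dv = 0$, we have $D(v\varphi) = \pm v(\varphi d)$. For weight reasons the coefficients of $\varphi d$ are multiples of $t$, $\eta_+$ or $\eta_+\eta'$. So it suffices to check that $\xi_+\xi'e_0$ and $t^{n-1}\xi_+e_0$ are killed by right multiplication by $t$ and by $\eta_+$. For $t$ this is \eqref{eqn-B}. Next, $\xi_+\xi'\eta_+e_1 = \pm\eta_+\xi_+\xi'e_1 = 0$, because the latter path passes through the vertex $n+1$. Finally, $t^{n-1}\xi_+e_0 = \pm\eta'\xi_+\xi'e_0$. This proves the claim.

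Write $v\varphi = Du$. Since $n \geq 2$, the coefficient of $\xi_+$ in $v\varphi$ is zero. By \eqref{eqn-Du} and Lemma \ref{lemma-exact},
$$ a\psi = 0, \qquad \psi b = 0, \qquad \psi\beta = 0, \qquad \alpha\psi = \pm\, w\varphi. $$
Hence $\varphi b = 0$ and $\varphi\beta = 0$. As $\varphi$ was arbitrary, $b = 0$ and $\beta = 0$.

We may now repeat the argument with $q = 0$ and any homogeneous $w \in W$. Taking $\varphi \neq 0$, we get $w \in \alpha(\Ker a)$. Also $Q = \Ker b \subseteq \Img a$ by Lemma \ref{lemma-exact}. So $(a,\alpha)$ is surjective.
\end{proof}

\subsection{Descent}

Define the \emph{complexity} of $E$ to be the pair formed by $\lambda$ and the dimension of the weight $\lambda$ part of $M_0 \oplus M_n$. We order these pairs lexicographically. The functor $\sigma$ preserves complexity.

\begin{prps}\label{prps-descent}
If $h_0 = \lambda \geq 1$, then $HE$ or $H^{-1}E$ has smaller complexity than $E$.
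\end{prps}
\begin{proof}
By Lemma \ref{lemma-koszul}(1), the multiplicity spaces of $H^{\pm 1}E$ have weights less than $\lambda$ at all vertices $p \geq 1$. At the vertex $0$ they have weights at most $\lambda$, and the weight $\lambda$ parts are the cohomologies of the two complexes \eqref{eqn-two-term}. Since $Q \oplus W \neq 0$, it suffices to show that $(a,\alpha)$ is surjective or that $(b,\beta)$ is injective.

Suppose first that $a = 0$. Then $b$ is injective by Lemma \ref{lemma-exact}. So either $(b,\beta)$ is injective or Lemma \ref{lemma-dichotomy} applies, and we are done in both cases.

Suppose now that $a \neq 0$. Let $U'$ be the weight $\lambda$ part of $H^*N_0(HE)$. If $U' = 0$, then $(a,\alpha)$ is bijective. Otherwise \S\ref{section-leading} applies to $HE$ with the same $\lambda$, and gives spaces $Q'$, $W'$ and maps $b'$, $\beta'$. The weight $\lambda$ part of Lemma \ref{lemma-koszul}(2) is an exact sequence
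$$ U \xrightarrow{\;(a,\alpha)\;} Q \oplus W \simeq Q' \oplus W' \xrightarrow{\;(b',\beta')\;} U', $$
in which the isomorphism takes $W$ to $Q'$. As $a \neq 0$, the image of $(a,\alpha)$ is not contained in $W$. So the kernel of $(b',\beta')$ is not contained in $Q'$. Lemma \ref{lemma-dichotomy} for $HE$ gives $(b',\beta') = 0$. By exactness $(a,\alpha)$ is surjective.
\end{proof}

\begin{theorem}\label{thm-objects}
Let $Z \subset X$ be a Mukai centre. Every $\PP^n$-object in $D_Z(X)$ is isomorphic to $w(L_k)[s]$ for some $w \in F_Z$ and $k, s \in \ZZ$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lemma-local} and \ref{lemma-equivariant} we may work with an equivariant object of $\DD$. Choose an object of minimal complexity in its $\Gamma$-orbit. Applying $\sigma$ if necessary, we may assume that $h_0 = \lambda$. Then $\lambda = 0$ by Proposition \ref{prps-descent}, so this object is a shift of $L_0$ by Lemma \ref{lemma-level}. Since $\sigma(L_0) \simeq L_1[-n]$, the result follows from \eqref{eqn-cosets}.
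\end{proof}

\section{Autoequivalences}\label{section-auto}

\subsection{The local case}

\begin{lemma}\label{lemma-neighbours}
Let $E \in \DD$ be a $\PP^n$-object with $\dim\Ext^*(L_0,E) = n+1$. Then $E$ is a shift of $L_0$ or of $H^m(L_1)$ for some $m \in \ZZ$. In the latter case it is a shift of $P_0^j(L_1)$ or of $P_0^j(L_{-1})$ for some $j \in \ZZ$.
\end{lemma}
\begin{proof}
The functor $H$ fixes $L_0$ up to shift, so it preserves the hypothesis. By Proposition \ref{prps-descent} we may apply a power of $H$ and assume that $\lambda = 0$ or $h_n = \lambda$.

Suppose that $h_n = \lambda$. The complex $\bigoplus M_p \otimes B_{p0}$ computes $\Ext^*(S_0,E)$. By Lemma \ref{lemma-level}(1) its weight $\lambda+1$ part is non-zero and lies in $M_n \otimes B_{n0}$, so it has zero differential. On the other hand, an $(n+1)$-dimensional representation of $SL(V)$ is trivial, $V$ or $V^*$, so its weights are at most $1$. Thus $\lambda = 0$ in this case too, and Lemma \ref{lemma-level}(3) gives the first claim. The second follows from \eqref{eqn-flop-flop} and $H^{-1}(L_1) \simeq L_{-1}[n]$.
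\end{proof}

\begin{prps}\label{prps-local}
Let $\Psi$ be a $\CC$-linear exact autoequivalence of $\DD$. Then there is $g \in \Gamma$ such that $g\Psi(L_k) \simeq L_k$ for all $k \geq -1$. Moreover, $g\Psi$ takes skyscraper sheaves of points of $Z$ to skyscraper sheaves of points of $Z$.
\end{prps}
\begin{proof}
By Theorem \ref{thm-objects} we may assume that $\Psi(L_0) \simeq L_0$. By Lemma \ref{lemma-neighbours} we may compose with a power of $H$ and a shift, and assume in addition that $\Psi(L_{-1})$ is a shift of $L_{-1}$. This shift is zero, since $\Ext^*(L_{-1},L_0)$ lies in degree $0$. We show that $E = \Psi(L_1)$ is isomorphic to $L_1$. The first claim then follows by induction, conjugating by $A$.

By \eqref{eqn-ext}, $\Ext^*(L_0,E)$ lies in degree $0$. Also
\begin{equation}\label{eqn-constraint}
\Ext^*(L_{-1},E) \text{ lies in degrees $0$ and $1$, and is non-zero in degree $0$.}
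\end{equation}
Put $T = P_0[2n]$, so that $T(L_0) \simeq L_0$. By Lemma \ref{lemma-neighbours} we have $E \simeq T^m(G)$, where $G$ is $L_1$ or $L_{-1}[2n]$. In both cases $\Ext^*(L_0,G)$ lies in degree $0$, while $\Ext^*(L_{-1},G)$ lies in degrees at most $1$ and is non-zero in degree $0$.

By \eqref{eqn-twist}, $T(G)$ is an iterated extension of $G[2n]$ and copies of $L_0[2n]$ and $L_0[2n+1]$. If $m > 0$, then $E$ is an iterated extension of $G[2nm]$ and objects $L_0[i]$ with $i \geq 2n$. So $\Ext^*(L_{-1},E)$ lies in negative degrees, contradicting \eqref{eqn-constraint}.

If $m < 0$, then $E$ is an iterated extension of $G[-2n|m|]$ and objects $L_0[-i]$ with $0 \leq i \leq 2n|m| - 2n + 1$. The first contributes a non-zero class to $\Ext^{2n|m|}(L_{-1},E)$. The others contribute only in degrees at most $2n|m| - 3$, so they cannot cancel it. This again contradicts \eqref{eqn-constraint}. Hence $m = 0$. Finally, \eqref{eqn-constraint} rules out $G = L_{-1}[2n]$.

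For the second claim, $\Psi$ induces automorphisms $g_k$ of the space of linear forms $\Hom(L_k,L_{k+1})$. The map $g_{k+1} \otimes g_k$ preserves the kernel of composition, which is the exterior square. So the $g_k$ are all proportional. Therefore $\Psi$ takes the Koszul resolution on $Z$ of a point $x$, with terms sums of $L_0, \dots, L_n$, to the Koszul resolution of a point $x'$.

Break both resolutions into short exact sequences. Starting from the left, $\Psi$ takes each syzygy sheaf of the first to the corresponding syzygy sheaf of the second. Indeed, the inclusion of a syzygy sheaf into the next term is determined by its composition with the surjection from the previous term, and the next syzygy sheaf is its cone. Hence $\Psi(\OO_x) \simeq \OO_{x'}$.
\end{proof}

\subsection{Freeness}

\begin{prps}\label{prps-free}
Let $w = P_{k_r}^{m_r}\cdots P_{k_1}^{m_1}$ with $r \geq 1$, all $m_i \neq 0$ and $k_i \neq k_{i+1}$. If $k$ is greater than all the $k_i$, then $w(L_k)$ is not a shift of $L_k$. In particular, $F_Z$ is free on the $P_k$.
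\end{prps}
\begin{proof}
We work on $X_0$, equivariantly for $SL_2 \times \mathbb{G}_m$, where $\mathbb{G}_m$ scales the cotangent fibres. Let $q$ be the character of $\mathbb{G}_m$ on $t \in \Ext^2(L_k,L_k)$. After twisting its first term by $q$, the complex \eqref{eqn-twist} is equivariant. By the uniqueness of the convolution, an equivariant convolution lifts $P_k$.

The equivariant Euler form $\langle -,- \rangle$ takes values in $\ZZ[q^{\pm 1}, v^{\pm 1}]$, where $v$ records the weight. We have $\langle L_k,L_k \rangle = 1 + q + \dots + q^n$ and $[P_kG] = [G] - (1-q)\langle L_k,G \rangle[L_k]$. Hence
$$ [P_k^mG] = [G] + c_m\langle L_k,G \rangle[L_k], \qquad c_m = \frac{q^{(n+1)m} - 1}{1 + q + \dots + q^n}. $$
For $m \neq 0$ the Laurent polynomial $c_m$ is non-zero and vanishes at $q = 1$.

For $\ell > 0$ the bundle $\Omega^p(\ell)$ has no higher cohomology, and its sections have weights at most $\ell - p$. By \eqref{eqn-ext} and Serre duality, for $j \neq j'$ the element $\langle L_j,L_{j'} \rangle$ has degree $|j - j'|$ in $v$, and its leading coefficient is $\pm$ a power of $q$.

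Put $k_0 = k_{r+1} = k$ and $\delta = \sum_{i=0}^r |k_{i+1} - k_i| > 0$. Then $\langle L_k,wL_k \rangle$ is a sum over the subsets $I \subseteq \{1, \dots, r\}$. The term for $I$ is $\prod_{i \in I}c_{m_i}$ times the product of the $\langle L_{k_{i'}},L_{k_i} \rangle$ over consecutive elements $i < i'$ of $I \cup \{0, r+1\}$. Its degree in $v$ is at most $\delta$. Equality holds exactly when $I$ contains the set $I_0$ of indices at which the sequence $(k_i)$ changes direction.

So the coefficient of $v^\delta$ is $\prod_{i \in I_0}c_{m_i}$ times a Laurent polynomial whose value at $q = 1$ is $\pm 1$. It is therefore non-zero, and $SL_2$ acts non-trivially on $\Ext^*(L_k,wL_k)$. This could not happen if $wL_k$ were a shift of $L_k$, since each $\Ext^i$ would then have dimension at most one.
\end{proof}

\subsection{The global case}

We use Orlov's theorem that autoequivalences of $D(X)$ are Fourier--Mukai functors, together with the following standard facts \cite[Lemma 4.5, Cor.\ 5.23, Cor.\ 6.14]{Huy}. If $\Phi(\OO_x)$ has zero-dimensional support, it is a shifted skyscraper sheaf. On an open set where this holds the shift is locally constant, and the kernel of $\Phi$ is a shifted line bundle on the graph of a morphism.

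\begin{theorem}\label{thm-auto}
Let $Z_1, \dots, Z_r \subset X$ be disjoint Mukai centres. The group of autoequivalences $\Phi$ of $D(X)$ with $\Phi(\OO_x) \simeq \OO_x$ for all $x \notin \bigcup Z_i$ is $(F_{Z_1} \times \dots \times F_{Z_r}) \rtimes \Pic X$.
\end{theorem}
\begin{proof}
The twists and the line bundles satisfy the condition. Twists for different centres commute, and line bundles normalise each $F_{Z_i}$. Suppose that $w_1 \cdots w_r$, with $w_i \in F_{Z_i}$, is the tensor product with a line bundle. Twists act trivially on the Grothendieck group of $D_{Z_i}(X)$, so this line bundle is trivial on $Z_i$. Then $w_i$ fixes every $\OO_{Z_i}(k)$, and $w_i = 1$ by Proposition \ref{prps-free}. It remains to prove generation.

Let $\Phi$ satisfy the condition. Over the complement of $\bigcup Z_i$ its kernel is a line bundle on the diagonal, which extends to a line bundle $\mathcal{L}$ on $X$. The support of the kernel is closed, so it contains the whole diagonal. For $x \in Z_i$ the support of $\Phi(\OO_x)$ is connected, contains $x$ and lies in $\bigcup Z_j$. So it lies in $Z_i$. The same holds for $\Phi^{-1}$. Hence $\Phi$ restricts to an autoequivalence of each $D_{Z_i}(X)$. Moreover, the class of its kernel differs from $\Delta_*\mathcal{L}$ by a class coming from $\bigcup Z_i \times Z_i$.

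Fix $Z = Z_i$ and let $g \in \Gamma$ be given by Proposition \ref{prps-local}. We claim that $g \in \Gamma^+$. The classes coming from $Z_j \times Z_j$ are combinations of box products of sheaves on $Z_j$. As $n \geq 2$, these sheaves pair to zero with any sheaf of dimension at most one. So $\Phi$ acts as $(-) \otimes \mathcal{L}$ on the classes of a point $x \in Z$ and of a line $\ell \subset Z$. It fixes $[\OO_x]$, and fixes $[\OO_\ell]$ modulo $[\OO_x]$. These two classes are numerically independent on the projective variety $X$.

On the Grothendieck group of $D_Z(X)$ the functor $\Phi$ acts as $g^{-1}$. The dimension vectors $p \mapsto \chi(N_p)$ of $\OO_x$ and $\OO_\ell$ are $1$ and $p - n$. Thus $\sigma$ fixes $[\OO_x]$ and negates $[\OO_\ell]$ modulo $[\OO_x]$. The twists and $A$ fix both in this sense, and $[1]$ negates both. So every element of $\Gamma^+\sigma$ acts on the two classes with opposite signs. By \eqref{eqn-cosets} this proves the claim.

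Hence there is $w_i \in F_{Z_i}$ such that $w_i^{-1}\Phi$ takes the points of $Z_i$ to shifts of points. Then $(w_1 \cdots w_r)^{-1}\Phi$ takes every point of $X$ to a shift of a point, and fixes those of a dense open set. It is therefore the tensor product with a line bundle.
\end{proof}

\begin{theorem}\label{thm-canonical}
Let $f \colon X \to Y$ be a birational morphism onto a normal projective variety whose exceptional locus is a disjoint union of Mukai centres $Z_1, \dots, Z_r$. Assume that $K_X$ or $-K_X$ is the pullback of an ample divisor. Then the kernel of the natural homomorphism $\Aut D(X) \to \Aut Y$ is
$$ \ZZ \times \bigl((F_{Z_1} \times \dots \times F_{Z_r}) \rtimes \Pic X\bigr). $$
In particular, if every automorphism of $Y$ lifts to $X$, then $\Aut D(X)$ is generated by shifts, line bundles, automorphisms of $X$ and the $\PP$-twists about the sheaves $\OO_{Z_i}(k)$.
\end{theorem}
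\begin{proof}
An autoequivalence $\Phi$ commutes with the Serre functor. So it acts on the canonical or anticanonical ring, whose $\operatorname{Proj}$ is $Y$ \cite[\S6.1]{Huy}. Let $\phi \in \Aut Y$ be the induced automorphism. A homogeneous element $s$ of this ring vanishes at $x$ exactly when it acts by zero on $\OO_x$. In that case $\Phi(s)$ acts by zero on $\Phi(\OO_x)$. Hence $\Phi(\OO_x)$ is supported on the fibre of $f$ over $\phi(f(x))$.

It follows that $\phi$ is the identity if and only if $\Phi(\OO_x)$ is supported at $x$ for all $x \notin \bigcup Z_i$. This means that $\Phi(\OO_x) \simeq \OO_x[m]$ for all such $x$, with $m$ independent of $x$. Now apply Theorem \ref{thm-auto} to $\Phi[-m]$.
\end{proof}

\end{document}
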